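\documentclass[prl,twocolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[3]{\langle #1|#2|#3\rangle}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\op}[2]{|#1\rangle\langle #2|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Dev}{\mathsf{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\f}{\tilde{F}}

\begin{document}

\title{Perfect Distinguishability of Quantum Operations
without a Definite Causal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when two quantum operations can be distinguished with
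certainty by finitely many queries that need not be made in a definite
order. The criterion of Duan, Feng, and Ying, which is exact for
quantum circuits, is then no longer necessary. Its disjointness
condition is replaced by the weaker requirement that the Kraus
operators common to both operations annihilate some nonzero vector.
Whenever any strategy succeeds, so does a single quantum switch of two
queries followed by an ordinary circuit, with an explicit bound on the
number of queries. In every other case no strategy makes the error
decay faster than exponentially. We exhibit two one-qubit measurements
that are perfectly distinguished by two queries in a switch but by no
finite circuit, and we extend the criterion to devices with memory.
\end{abstract}

\maketitle

\textit{1. Introduction:} Nonorthogonal quantum states stay
nonorthogonal however many copies are supplied, so no finite sample
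identifies them with certainty. Quantum operations behave differently.
Finitely many queries suffice to tell apart any two distinct unitary
operations \cite{AC01,DFY07} or projective measurements \cite{JFDY06}
without error. Duan, Feng, and Ying (DFY) \cite{DFY09} solved the
problem for arbitrary operations queried by a quantum circuit. They
proved that a finite circuit distinguishes operations with Kraus
operators $\{E_{0i}\}$ and $\{E_{1j}\}$ perfectly iff i) some input,
possibly entangled with an auxiliary system, gives outputs whose
supports intersect trivially, and ii) the identity is not in
${\rm span}\{E_{0i}^\dagger E_{1j}\}$.

Later work has refined this picture for circuits. Parallel queries are
strictly weaker than adaptive ones \cite{HHLW10}, and the pairs they
distinguish perfectly are now characterized \cite{DGLL16,BLK26}. Yu
and Zhou \cite{YZ21} argued that the error decays at most
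exponentially whenever the DFY criterion fails. Very recently
Vence-Nogueira \cite{VN26} corrected this dichotomy and classified the
pairs in a third regime, where the error of circuits is doubly
exponentially small but never zero.

A circuit, however, is not the most general way to use a device. The
quantum switch \cite{CDPV13} makes two queries in a superposition of
the two orders, and process matrices \cite{OCB12} describe all
strategies that yield consistent probabilities. Such strategies can
beat circuits at a fixed number of queries, in perfect \cite{Chi12}
and in minimum-error \cite{BMQ21} discrimination. Following
Refs.~\cite{Bav25,Gol26}, it has also been proved that no finite
circuit simulates the switch exactly on all channels
\cite{Che26,Li26}, and large bounded-error query savings are known for
a composite hypothesis \cite{Li26}. On the other hand, indefinite
order does not improve the Stein exponent of two channels \cite{ZW26}.
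These results do not tell us whether indefinite order enlarges the set
of pairs that can be distinguished perfectly with finitely many
queries.

In this Letter we show that it does, and we characterize the enlarged
set (Theorem~\ref{main}). Condition ii) survives unchanged. Condition
i) is replaced by a strictly weaker one, which is checked by a single
rank computation. Necessity holds for every process matrix, whereas
sufficiency requires only one switch with a qubit control and a qubit
target. The pairs gained are exactly those in the doubly exponential
regime of Ref.~\cite{VN26}, so that regime disappears once the order
may be indefinite.

Furthermore, we give two one-qubit measurements for which the number
of queries drops from infinity to two (Theorem~\ref{example}). We then
extend the criterion to channels with memory and other higher-order
devices (Theorem~\ref{general}).

\textit{2. Conditions for perfect discrimination by general
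strategies} Let $\E_0$ and $\E_1$ be quantum operations
(trace-preserving completely positive maps) with input space $\h_d$
and output space $\h_{d'}$, of finite dimensions $d$ and $d'$. Let
$\K_s$ be the span of the Kraus operators $E_{si}$ of $\E_s$, and put
$$
\K=\K_0\cap\K_1,\qquad
\Sp={\rm span}\{E_{0i}^\dagger E_{1j}\}.
$$
With $\ket{\alpha}=d^{-1/2}\sum_k\ket{k}\ket{k}$, we identify an
operator $E:\h_d\to\h_{d'}$ with the vector
$\ket{E}=(I\otimes E)\ket{\alpha}$ in $\h=\h_d\otimes\h_{d'}$. The
Choi state $J_s=\sum_i\op{E_{si}}{E_{si}}$ then has support $\K_s$. We
write $\Pi_s$ and $\Pi$ for the projectors onto $\K_s$ and $\K$, and
$\Pi^\perp=I-\Pi$. The operator norm is $\|\cdot\|$ and the trace norm
is $\|\cdot\|_1$. Let $\Dev$ be the set of Choi states of all
operations with the given input and output spaces.

\begin{definition}\label{strategy}\upshape
An \textit{$n$-query strategy} is a pair of positive operators
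$T_0,T_1$ on $\h^{\otimes n}$ whose sum $W$ satisfies
\begin{equation}\label{norm}
\tr[W(J^{(1)}\otimes\cdots\otimes J^{(n)})]=1
\end{equation}
for all $J^{(1)},\ldots,J^{(n)}\in\Dev$. Its \textit{error} is
$(e_0+e_1)/2$, where $e_s=\tr(T_{1-s}J_s^{\otimes n})$. It is
\textit{perfect} if the error is zero.
\end{definition}

Up to normalization these are the general testers of
Ref.~\cite{BMQ21}, with $W$ a process matrix. We obtain a strategy
whenever we apply a completely positive map that sends every product
in Eq.~(\ref{norm}) to a state, and then measure. Adaptive circuits
have this form, and so do circuits containing quantum switches. Recall
that the switch of two operations with Kraus operators $\{A_i\}$ and
$\{B_j\}$ on a common target has Kraus operators
\begin{equation}\label{switch}
\op{0}{0}\otimes B_jA_i+\op{1}{1}\otimes A_iB_j,
\end{equation}
where the first factor is a control qubit. As usual, each of the two
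operations may also write to a private register, for instance to
record a measurement outcome \cite{CDPV13,Bav25}.

We borrow two tools from the theory of circuits. The first concerns
the maximal fidelity $\f(\rho_0,\rho_1)$ of DFY, which is the largest
value of $|\ip{x_0}{x_1}|$ over unit vectors $x_s$ in the support of
$\rho_s$. It is less than one iff the supports intersect trivially,
and zero iff they are orthogonal.

\begin{lemma}[DFY \cite{DFY09}]\label{convert}\upshape
Some quantum operation maps $\rho_0,\rho_1$ to the pure states
$\ket{\psi_0},\ket{\psi_1}$, respectively, iff
$\f(\rho_0,\rho_1)\leq|\ip{\psi_0}{\psi_1}|$.
\end{lemma}

The second tool enlarges an existing gap $1-\f$. Put
$$
\kappa=\frac1d\min_{X\in\Sp}\|I_d-X\|_1,
$$
so that $0\leq\kappa\leq1$ and condition ii) reads $\kappa>0$. The
following lemma restates an argument of Vence-Nogueira (Appendix A.1
of Ref.~\cite{VN26}). We include its short proof in the appendix.

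\begin{lemma}\label{amplify}\upshape
Suppose that we hold the state $\rho_s$ when the device is $\E_s$, and
that $1-\f(\rho_0,\rho_1)\geq\delta>0$. Then a circuit with one query
produces states with $1-\f\geq\min\{1,e^{\kappa}\delta\}$.
\end{lemma}

The difficulty is therefore to open a gap when there is none. A
circuit can do so only under condition i). We shall see that a switch
needs only the following property.

\begin{definition}\upshape
$\E_0$ and $\E_1$ are \textit{weakly disjoint} if there is a unit
vector $\ket{v}\in\h_d$ such that $D\ket{v}=0$ for all $D\in\K$.
\end{definition}

Equivalently, $\sum_kD_k^\dagger D_k$ is singular for a basis
$\{D_k\}$ of $\K$. Condition i) implies weak disjointness, because
every $D\in\K$ must annihilate an input whose two output supports
intersect trivially. For the query count we also need
$$
G=\Pi_0\Pi_1-\Pi=(\Pi_0-\Pi)(\Pi_1-\Pi),\qquad f=\|G\|.
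$$
The ranges of the projectors $\Pi_s-\Pi$ intersect trivially, so $f<1$
for every pair of operations.

\begin{theorem}\label{main}\upshape
The following statements are equivalent.

(a) Some strategy with finitely many queries distinguishes $\E_0$ and
$\E_1$ perfectly.

(b) One quantum switch containing two queries, followed by a finite
ordinary circuit, distinguishes them perfectly.

(c) i$'$) $\E_0$ and $\E_1$ are weakly disjoint, and ii)
$I_d\notin\Sp$.

\noindent If they hold, the total number of queries in (b) can be
taken to be at most
\begin{equation}\label{count}
2+\left\lceil\frac{1}{\kappa}\ln\frac{d+1}{1-f}\right\rceil .
\end{equation}
If they fail, there is a finite $\gamma$ such that, for every $n$,
every $n$-query strategy has error at least $\gamma^{-2n}/4$.
\end{theorem}

{\bf Proof.} Clearly (b) implies (a). We first assume that (c) fails
and prove the error bound, which shows that (a) implies (c).

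Let $\V$ be the complex linear span of $\Dev$. It consists of all
operators on $\h$ whose partial trace over $\h_{d'}$ is a multiple of
$I_d$. Indeed, the real and imaginary parts of such an operator have
the same property, and become multiples of Choi states when a large
multiple of $J_*=I/(dd')\in\Dev$ is added. By multilinearity,
Eq.~(\ref{norm}) gives
\begin{equation}\label{extend}
\tr(WC^{\otimes n})=(\tr C)^n\qquad(C\in\V).
\end{equation}
The partial trace of $\op{F}{E}$ is $(E^\dagger F)^T/d$. Hence any
identity $\sum_kE_k^\dagger F_k=I_d$ yields an operator
$C=\sum_k\op{F_k}{E_k}$ in $\V$ with $\tr C=1$.

If ii) fails, we can take $E_k\in\K_0$ and $F_k\in\K_1$, and then
$C=\Pi_1C\Pi_0$. If i$'$) fails, $X=\sum_kD_k^\dagger D_k$ is
invertible for a basis $\{D_k\}$ of $\K$. We take $F_k=D_k$ and
$E_k=D_kX^{-1}$, and then $C=\Pi C$.

In both cases, for each $s$, one of $C$ and $C^\dagger$ has its range
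in the support of $J_s$. Since $J_*$ is invertible, that operator can
be written as $J_s^{1/2}L_sJ_*^{1/2}$. Put $\gamma=\max_s\|L_s\|$. For
$T=T_{1-s}$, the Cauchy--Schwarz inequality gives
$$
|\tr(TC^{\otimes n})|
\leq\gamma^n\sqrt{\tr(TJ_s^{\otimes n})\tr(TJ_*^{\otimes n})}
\leq\gamma^n\sqrt{e_s}.
$$
Adding the two inequalities and using Eq.~(\ref{extend}), we find
$$
1\leq\gamma^n(\sqrt{e_0}+\sqrt{e_1})\leq\gamma^n\sqrt{2(e_0+e_1)},
$$
which is the claimed bound. For circuits with $I_d\in\Sp$ a bound of
this form appears in Refs.~\cite{YZ21,VN26}.

We now assume (c) and construct the protocol in (b).

Step 1. Build two identical stations, each making one query. A station
receives a target qubit and stores it. Controlled on its value $b$,
the station prepares $\ket{\phi_b}$, where
$$
\ket{\phi_0}=\ket{\alpha},\qquad\ket{\phi_1}=\ket{0}\ket{v},
$$
and $\ket{v}$ is given by i$'$). It sends the second half of this
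state through the device. It then marks coherently, on a new target
qubit, whether the result lies in $\K$. For a Kraus operator $E$ of
the device, the station thus acts as
$$
\hat E\ket{b}=
\big[(\ket{0}\otimes\Pi^\perp+\ket{1}\otimes\Pi)
(I\otimes E)\ket{\phi_b}\big]\otimes\ket{b}.
$$
The first qubit is the outgoing target. Everything else stays in the
private register of the station.

Place the two stations in a switch, with target $\ket{0}$ and control
$\ket{+}=(\ket{0}+\ket{1})/\sqrt2$, and keep all outputs. The
resulting state is $\rho_s=\Gamma J_s^{\otimes2}\Gamma^\dagger$, where
the linear map $\Gamma$ on $\h^{\otimes2}$ is given by
$$
\Gamma\ket{E}\ket{F}=\frac{\ket{0}\otimes\hat F\hat E\ket{0}
+\ket{1}\otimes\hat E\hat F\ket{0}}{\sqrt2}.
$$
Here $\hat E$ belongs to the first station and $\hat F$ to the second.

Step 2. We show that this opens a gap. Let
$V=\op{\bar v}{\bar v}\otimes I$, with $\bar v$ the complex conjugate
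of $v$. Then $\braket{v}{F'^\dagger F}{v}=d\braket{F'}{V}{F}$ for all
$F$ and $F'$. By the choice of $v$ we have $V\Pi=0$, and so
$0\leq V\leq\Pi^\perp$. Since a station stores $b$,
$$
\hat F'^\dagger\hat F=\ip{F'}{F}\,\op{0}{0}
+d\braket{F'}{V}{F}\,\op{1}{1}.
$$
The inner product of $\hat F'\hat E'\ket{0}$ with
$\hat F\hat E\ket{0}$ is therefore
$$
\braket{E'}{\Pi^\perp}{E}\ip{F'}{F}
+d\braket{E'}{\Pi}{E}\braket{F'}{V}{F}.
$$
The other order is symmetric, and the two control states are
orthogonal. Averaging the two orders, we obtain
\begin{align*}
\Gamma^\dagger\Gamma={}&\Pi^\perp\otimes\Pi^\perp
+\tfrac12\Pi\otimes(\Pi^\perp+dV)\\
&+\tfrac12(\Pi^\perp+dV)\otimes\Pi .
\end{align*}
Consequently
\begin{equation}\label{sandwich}
\tfrac12(I-\Pi^{\otimes2})\leq\Gamma^\dagger\Gamma
\leq\tfrac{d+1}{2}(I-\Pi^{\otimes2}),
\end{equation}
and the kernel of $\Gamma$ is exactly $\K^{\otimes2}$.

Take unit vectors $\Gamma x$ and $\Gamma y$ in the supports of
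$\rho_0$ and $\rho_1$, with $x\in\K_0^{\otimes2}$,
$y\in\K_1^{\otimes2}$, and
$\ip{\Gamma x}{\Gamma y}=\f(\rho_0,\rho_1)$. The kernel
$\K^{\otimes2}$ lies in both $\K_s^{\otimes2}$, so we may choose $x$
and $y$ orthogonal to it. Then
\begin{align*}
\ip{x}{y}&=\braket{x}{(\Pi_0\Pi_1)^{\otimes2}-\Pi^{\otimes2}}{y}\\
&=\braket{x}{G\otimes\Pi+\Pi\otimes G+G\otimes G}{y}.
\end{align*}
As $G=\Pi^\perp G\Pi^\perp$, the three terms act on mutually
orthogonal subspaces, and $|\ip{x}{y}|\leq f\|x\|\|y\|$. The upper
bound in Eq.~(\ref{sandwich}) gives $\|x\|^2,\|y\|^2\geq2/(d+1)$. The
lower bound now gives
\begin{align*}
2-2\f(\rho_0,\rho_1)&=\|\Gamma(x-y)\|^2\geq\tfrac12\|x-y\|^2\\
&\geq\tfrac{1-f}{2}(\|x\|^2+\|y\|^2)\geq\tfrac{2(1-f)}{d+1}.
\end{align*}

Step 3. Apply Lemma~\ref{amplify} repeatedly, starting from
$\delta=(1-f)/(d+1)$. By ii) we have $\kappa>0$. After
$\lceil\kappa^{-1}\ln(1/\delta)\rceil$ ordinary queries the two states
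are orthogonal, and a measurement identifies the device.
\hfill$\blacksquare$

It is instructive to see why both orders are needed. An event in which
every query acts by a common Kraus operator must be prevented, since
it carries no information. With a fixed order, the second station
prevents it by falling back on the probe $v$, but on $v$ other Kraus
operators of the two devices may coincide. In the switch, the same
Kraus operator also acts in the other branch, where its station comes
first and probes it on the whole input space. A classical coin would
lose this link between the branches. The usefulness of keeping such a
control coherent was observed for minimum-error discrimination in
Ref.~\cite{BMQ21}.

The factor $1/\kappa$ in Eq.~(\ref{count}) cannot be improved in
general. For the unitaries $I_2$ and
$U_\theta={\rm diag}(e^{i\theta},e^{-i\theta})$ with
$0<\theta\leq\pi/2$, one has $\kappa=\sin\theta$ and $f=\cos\theta$.
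The probability that an $n$-query strategy answers $1$ on $U_\varphi$
is a trigonometric polynomial in $\varphi$ of degree at most $2n$ with
values in $[0,1]$. By Bernstein's inequality its slope is at most $n$,
so a perfect strategy needs $n\geq1/\theta$.

Theorem~\ref{main} extends to any finite set of operations, which can
be identified perfectly iff every pair satisfies (c). One runs the
test for each pair, and the true operation is the only one that wins
all of its tests.

We can also describe exactly what is gained over circuits. Following
Refs.~\cite{DFY09,VN26}, put $H_0=\h_d$, and let
$H_{j+1}\subseteq H_j$ be the common kernel of the operators in
$(\K_0|_{H_j})\cap(\K_1|_{H_j})$. Let $h$ be the first index with
$H_h=\{0\}$, or $\infty$ if there is none. Condition i) is $h=\infty$,
whereas i$'$) is only $h\geq2$. For distinct operations, Theorem 1 of
Ref.~\cite{VN26} gives the optimal error of $n$-query circuits. It is
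$e^{-\Theta(n)}$ if $h=1$ or $I_d\in\Sp$. If $I_d\notin\Sp$, it is
$e^{-\Theta(h^n)}$ for $2\leq h<\infty$ and eventually zero for
$h=\infty$. Together with Theorem~\ref{main} this proves the
following.

\begin{corollary}\upshape
Two distinct operations admit a perfect strategy iff the optimal error
of circuits decays faster than every exponential. The optimal error
over all strategies is either $e^{-\Theta(n)}$ or zero for all large
$n$.
\end{corollary}

Thus the dichotomy proposed in Ref.~\cite{YZ21}, which fails for
circuits, is true for general strategies.

\textit{3. Two queries that no finite circuit can replace} We now show
by a small example that (c) is strictly weaker than the DFY criterion.
As in Ref.~\cite{DFY09}, a measurement $(M_1,\ldots,M_r)$ is the
operation with Kraus operators $M_a\otimes\ket{a}$, which returns both
the measured system and the outcome. Let
$$
D=\tfrac12\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
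A_0=\tfrac12\begin{pmatrix}0&0\\1&1\end{pmatrix},\quad
A_1=\tfrac12\begin{pmatrix}0&-1\\1&-1\end{pmatrix}
$$
in the basis $\ket{0},\ket{1}$. The positive operator
$D^\dagger D+A_s^\dagger A_s$ has trace at most one, so we may put
$B_s=(I-D^\dagger D-A_s^\dagger A_s)^{1/2}$ and define
$$
\M_0=(D,A_0,B_0,0),\qquad\M_1=(D,A_1,0,B_1).
$$

\begin{theorem}\label{example}\upshape
Two queries in a quantum switch distinguish $\M_0$ and $\M_1$
perfectly. No circuit with finitely many queries does so.
\end{theorem}

{\bf Proof.} Consider any input $\ket{x_0}\ket{0}+\ket{x_1}\ket{1}$,
where the first factor is auxiliary. If $x_1\neq0$, outcome $1$ leaves
the same nonzero vector for both devices. If $x_1=0$, outcome $2$ does
so, because $A_0\ket{0}=A_1\ket{0}\neq0$. Hence condition i) fails,
and the DFY theorem excludes every finite circuit.

Now put one query in each slot of a switch, with control $\ket{+}$ and
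target $\ket{1}$. By Eq.~(\ref{switch}), outcomes $(a,b)$ leave the
control and the target in the unnormalized state
$$
\big(\ket{0}\otimes M_bM_a\ket{1}
+\ket{1}\otimes M_aM_b\ket{1}\big)/\sqrt2 .
$$
An outcome $3$ or $4$ reveals $s$ directly, and $(1,1)$ never occurs
because $D^2=0$. For $(2,2)$ we have
$$
A_0^2\ket{1}=\tfrac14\ket{1},\qquad A_1^2\ket{1}=\tfrac14\ket{0},
$$
so the target reveals $s$. Finally,
$$
A_sD\ket{1}=\tfrac14\ket{1},\qquad
DA_s\ket{1}=\tfrac{(-1)^s}{4}\ket{0}.
$$
The outcomes $(1,2)$ and $(2,1)$ therefore leave states proportional
to $\ket{01}+(-1)^s\ket{10}$ and $(-1)^s\ket{00}+\ket{11}$,
respectively. In either case a Bell measurement reveals $s$.
\hfill$\blacksquare$

The impossibility theorems of Refs.~\cite{Che26,Li26} concern a
circuit that must reproduce the quantum output of the switch on all
qubit channels. Theorem~\ref{example} shows that, when the slots also
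record outcomes, a circuit already fails to reproduce one
deterministic bit on two known devices.

\textit{4. Perfect distinguishability of devices with memory} A device
may exchange several systems with its user and keep a memory between
the rounds. Such a device is described by a quantum comb \cite{CDP09},
and its perfect discrimination in a single use was characterized in
Ref.~\cite{CDP08}. We now treat any finite number of independent uses.

Call a set $\Dev$ of density operators on a finite-dimensional space
$\h$ a \textit{type} if it has an invertible member $J_*$. The
normalized Choi operators of all combs with given input and output
spaces form a type. So do those of no-signalling channels and of
process matrices. Definition~\ref{strategy} applies without change. As
before, $\V$ is the complex span of $\Dev$, $\K_s$ is the support of
$J_s\in\Dev$, $\K=\K_0\cap\K_1$, and $\Pi_s$ and $\Pi$ are the
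corresponding projectors.

For a general type there need not be a probe like $v$ that avoids $\K$
in one use. The next lemma avoids it collectively. It is an exclusion
statement in the spirit of the Pusey--Barrett--Rudolph measurement
\cite{PBR12}, its extension in Ref.~\cite{DSW16}, and quantum hedging
\cite{MW12}. Its proof is in the appendix.

\begin{lemma}\label{exclude}\upshape
Suppose that every $C\in\V$ with $C=\Pi C$ is traceless. Then for some
$m$ there is a positive operator $W$ on $\h^{\otimes m}$ that
satisfies Eq.~(\ref{norm}) and has kernel exactly $\K^{\otimes m}$.
\end{lemma}

\begin{theorem}\label{general}\upshape
Two devices $J_0,J_1$ of any type admit a perfect strategy with
finitely many queries iff

I) every $C\in\V$ with $C=\Pi C$ is traceless, and

II) every $C\in\V$ with $C=\Pi_1C\Pi_0$ is traceless.

\noindent Otherwise there is a finite $\gamma$ such that every
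$n$-query strategy has error at least $\gamma^{-2n}/4$.
\end{theorem}

{\bf Proof.} If I) or II) fails, rescale the offending $C$ to have
trace one. The error bound in Theorem~\ref{main} used only this
operator, Eq.~(\ref{extend}), and the invertibility of $J_*$, so it
applies here.

Assume I) and II). Take $W$ from Lemma~\ref{exclude}, and consider the
states $\sigma_s=W^{1/2}J_s^{\otimes m}W^{1/2}$. A vector in both
supports has the form $W^{1/2}x=W^{1/2}y$, with
$x\in\K_0^{\otimes m}$ and $y\in\K_1^{\otimes m}$. Then
$x-y\in\K^{\otimes m}$, so
$x\in\K_0^{\otimes m}\cap\K_1^{\otimes m}=\K^{\otimes m}$ and
$W^{1/2}x=0$. Hence $\f(\sigma_0,\sigma_1)<1$.

By II), the zero functional on $\V$ and the trace on the space
$\{C:C=\Pi_1C\Pi_0\}$ agree on the intersection of their domains. They
therefore have a common linear extension $C\mapsto\tr(YC)$, and
$$
\tr(YJ)=0\quad(J\in\Dev),\qquad\Pi_0Y\Pi_1=\Pi_0\Pi_1 .
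$$
Choose $t>0$ with $t\|Y\|\leq1$, and define the qubit states
$$
\ket{r_0}=\ket{0},\qquad
\ket{r_1}=(t\ket{0}+\ket{1})/\sqrt{1+t^2}.
$$
The maximal fidelity is the norm of the product of the support
projectors, so it is multiplicative under tensor products. By
Lemma~\ref{convert}, for large $l$ some operation maps
$\sigma_s^{\otimes l}$ to $\ket{r_s}$ for both values of $s$.

On this qubit and one further copy of $\h$, put
$$
W'=I-t\big(\op{0}{1}\otimes Y+\op{1}{0}\otimes Y^\dagger\big).
$$
Then $W'\geq0$, and $\tr[W'(\tau\otimes J)]=1$ for every qubit state
$\tau$ and every $J\in\Dev$. For $x\in\K_0$ and $y\in\K_1$,
$$
\braket{r_0,x}{W'}{r_1,y}
=\frac{t\ip{x}{y}-t\braket{x}{Y}{y}}{\sqrt{1+t^2}}=0.
$$
Thus the two states $W'^{1/2}(\op{r_s}{r_s}\otimes J_s)W'^{1/2}$ are
orthogonal. The whole construction is a completely positive map that
sends every product of $ml+1$ members of $\Dev$ to a state. Measuring
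its output gives a perfect strategy. \hfill$\blacksquare$

Both conditions are linear algebra on a single copy of $\h$. For
quantum states, $\V$ contains all operators, and the conditions reduce
to orthogonality. For quantum operations they reduce to i$'$) and ii).

\textit{5. Discussions} With arbitrary causal structure, perfect
distinguishability is decided by two linear conditions. For quantum
operations, one switch already reaches every pair that any process
matrix can reach. The gain over circuits concerns exact
discrimination: on the new pairs the error of circuits is already
doubly exponentially small \cite{VN26}, and any admixture of
completely depolarizing noise destroys condition ii). Our protocols
also presuppose access to the switch, or to the more general processes
of Section 4, and we make no claim about their physical realization.

Several questions remain. Equation~(\ref{count}) is an upper bound,
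and we do not know an analogue for general strategies of the DFY
recursion for the exact number of queries. For devices with memory,
Theorem~\ref{general} gives necessary conditions for circuits that
interleave the rounds of different copies in a definite order, but not
a characterization. It would also be interesting to know for which
types quantum control of the order is as powerful as an arbitrary
process.

\section*{Appendix}

{\bf Proof of Lemma~\ref{amplify}.} By the duality of the trace and
operator norms, there is an operator $M$ with $\|M\|\leq1$,
$\tr M=d\kappa$, and $\tr(MX)=0$ for all $X\in\Sp$. Define $q$ by
$1-q=\min\{1,e^\kappa\delta\}$, and let $B$ be the transpose of the
contraction $qI_d+(1-q)M$. Consider the unit vectors
$\ket{\psi_0}=\ket{0}\ket{\alpha}$ and
$$
\ket{\psi_1}=\ket{0}(B\otimes I)\ket{\alpha}
+\ket{1}\big(\sqrt{I-B^\dagger B}\otimes I\big)\ket{\alpha}.
$$
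Their last factor is sent to the device, and it is maximally mixed in
both states. For an operator $X$ on this factor,
$$
\braket{\psi_0}{X}{\psi_1}=\big[q\tr X+(1-q)\tr(MX)\big]/d.
$$
Taking $X=I_d$ gives
$$
1-\ip{\psi_0}{\psi_1}=(1-q)(1-\kappa)
\leq\delta e^\kappa(1-\kappa)\leq\delta,
$$
so Lemma~\ref{convert} lets us convert $\rho_s$ into $\ket{\psi_s}$.
After the query, the supports consist of the vectors $E\ket{\psi_0}$
with $E\in\K_0$ and $F\ket{\psi_1}$ with $F\in\K_1$. These have the
same norms as $\ket{E}$ and $\ket{F}$. Since $E^\dagger F\in\Sp$,
their inner product is $q\ip{E}{F}$. Hence the outputs have
$\f\leq q$. \hfill$\blacksquare$

{\bf Proof of Lemma~\ref{exclude}.} By hypothesis, the zero functional
on $\V$ and the trace on $\{C:C=\Pi C\}$ have a common linear
extension $C\mapsto\tr(ZC)$. Thus $Z\Pi=\Pi$, and $\tr(ZJ)=0$ for
$J\in\Dev$. The operator $R=\Pi-Z$ satisfies
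\begin{equation}\label{R}
R\Pi=0,\qquad\tr(RJ)=\tr(R^\dagger J)=\tr(\Pi J)
\end{equation}
for all $J\in\Dev$. Fix $m\geq3$ with $m>\|R\|^2$. For $j\neq k$, let
$Q_{jk}$ be the product operator on $\h^{\otimes m}$ with $R$ in
position $j$, $R^\dagger$ in position $k$, and $\Pi$ elsewhere. Put
$$
Q=\frac{1}{m(m-1)}\sum_{j\neq k}Q_{jk},\qquad
W=I-\Pi^{\otimes m}+Q.
$$
By Eq.~(\ref{R}), each $Q_{jk}$ has the same expectation as
$\Pi^{\otimes m}$ in every product of members of $\Dev$. Hence $W$
satisfies Eq.~(\ref{norm}). Moreover, $Q$ is Hermitian because
$Q_{jk}^\dagger=Q_{kj}$, and $Q\Pi^{\otimes m}=0$. It therefore
suffices to show that $\|Q\|<1$.

Let $P_{jk}$ be the product projector with $\Pi^\perp$ in position
$j$, $I$ in position $k$, and $\Pi$ elsewhere. Since $R=R\Pi^\perp$,
we have $Q_{jk}=P_{kj}Q_{jk}P_{jk}$. For any vector $x$ this gives
$$
|\braket{x}{Q_{jk}}{x}|
\leq\tfrac12\|R\|^2\braket{x}{P_{jk}+P_{kj}}{x}.
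$$
Decompose each factor of $\h^{\otimes m}$ as $\K\oplus\K^\perp$. The
operator $\sum_{j\neq k}P_{jk}$ equals $m-1$ on the sectors with
exactly one factor in $\K^\perp$, equals $2$ on those with exactly
two, and vanishes on the others. Its norm is thus at most $m-1$.
Summing over $j\neq k$ yields $\|Q\|\leq\|R\|^2/m<1$.
\hfill$\blacksquare$

\end{document}
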